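\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\cW}{\mathcal W}
\newcommand{\tW}{\widetilde{\mathcal W}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\hS}{\widehat S}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\one}{\mathbf 1}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}

\title{Elliptic weight functions of types $B$ and $C$\\ and stable envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct elliptic weight functions for the Lagrangian and maximal orthogonal Grassmannians, together with trigonometric versions of arbitrary slope. They are given by a symmetrization formula and depend on a bulk parameter $q$ and a boundary parameter $q_0$. We prove that their specializations at subsets of all cardinalities satisfy, and are determined by, diagonal, divisibility, congruence and growth conditions. For $q_0=q$ they represent the elliptic and $K$-theoretic stable envelopes and the motivic Chern classes of Schubert cells. Motegi's trigonometric weight functions arise at $q_0=0$, and we determine in every rank which of their specializations agree with the stable envelopes. We also prove a branching formula and a biorthogonality relation for arbitrary root systems, and extend the weight functions to all isotropic partial flag varieties of types $B$ and $C$.
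\end{abstract}

\section{Introduction}

Weight functions first appeared as integrands in solutions of the quantum Knizhnik--Zamolodchikov equations \cite{TV}. In type $A$ they are explicit symmetrizations, and their specializations compute the stable envelopes \cite{MO,O1,AO} of cotangent bundles of partial flag varieties. Rim\'anyi--Tarasov--Varchenko proved this in $K$-theory \cite{RTV}, and later treated all slopes and the elliptic case \cite{RTV2}; see also \cite{Konno,RSVZ}. For other root systems, stable envelopes and the related motivic Chern and elliptic classes have been computed by Demazure--Lusztig recursions and by localization on Bott--Samelson varieties \cite{SZZ,AMSS,RW,KRW,KW2}. The weight functions occurring in these works are of type $A$.

Motegi \cite{M} recently obtained trigonometric weight functions $WB$ and $WC$ from a six-vertex model with a triangular $K$-matrix. They deform the factorial $K$-theoretic Schur $P$- and $Q$-functions of Ikeda and Naruse \cite{IN}. Each function is labelled by a subset $I$ of $[N]=\{1,\dots,N\}$ and is specialized at a second subset $M$. The main theorems \cite[Theorems 2.9 and 2.14]{M} give triangularity, diagonal values, divisibility and a Newton degree bound when $|M|=|I|$, and lead to a characterization of these specializations. The fixed points of the Lagrangian and orthogonal Grassmannians, however, correspond to subsets of all cardinalities. It is observed in \cite[Section 5]{M} that one of the sixteen specializations for $LG(2,4)$ differs from the geometric class. The required correction is left open there.

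Here we find this correction in every rank, for every slope, and at the elliptic level. The variables which carry no label in Motegi's formula have to be weighted by an explicit boundary factor, which depends on an additional parameter $q_0$. We prove the following.
\begin{itemize}
\item The specializations of the resulting weight functions satisfy diagonal, divisibility, congruence and growth conditions with no restriction on cardinalities, and these conditions determine them (Theorem~\ref{main}). In the trigonometric case the growth condition bounds the whole Newton polytope.
\item For $q_0=q$ the weight functions represent elliptic stable envelopes, $K$-theoretic stable envelopes of every generic slope, and motivic Chern classes (Theorem~\ref{geom}).
\item Motegi's functions arise at $q_0=0$. For $M\ge I$, their specialization agrees with the stable envelope if and only if $|M|\le |I|+1$ (Theorem~\ref{compare}).
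\item For every root system and parabolic subgroup there is an explicit branching formula to any standard Levi subgroup (Theorem~\ref{branch}) and a biorthogonality relation (Theorem~\ref{orth}). The former yields weight functions for all isotropic partial flag varieties of types $B$ and $C$ (Theorem~\ref{flags}).
\end{itemize}

Several ingredients come from earlier work. The uniqueness argument follows \cite{RTV,RTV2}. The operator in our existence proof is the Demazure--Lusztig operator of \cite{RW,KW2}, taken with unequal parameters. The use of supersymmetry to produce congruences follows \cite{IMN,IN}, and sums over Bruhat chains occur in ordinary equivariant cohomology in \cite{GT}. In the trigonometric case the boundary factor becomes a Pfaffian of the kind found by Behrend--Fischer--Koutschan \cite{BFK} and Garbali--de Gier--Mead--Wheeler \cite{GGMW}, and \cite{GGMW} expresses half-space partition functions through it. In that case our contribution is the characterization and the geometric meaning, and not the Pfaffian. We know of no earlier source for the elliptic weight functions or the branching formula.

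Section~2 defines the weight functions and states their main properties. Section~3 proves the branching formula and the algebraic properties. Section~4 treats the geometric identification, the comparison with \cite{M}, biorthogonality and partial flags. Section~5 lists remaining questions, and Appendix~A states the facts on stable envelopes that we use. Types $B$ and $C$, and the elliptic and trigonometric cases, are handled together.

\section{Type $B$ and $C$ elliptic weight functions}

\subsection{Theta functions and common notation}

Fix $0\le p<1$. We call the case $p>0$ \emph{elliptic} and the case $p=0$ \emph{trigonometric}. Put
\[
\theta(x)=(1-x)\prod_{k\ge1}\frac{(1-p^kx)(1-p^k/x)}{(1-p^k)^2}.
\]
Then $\theta(1/x)=-\theta(x)/x$, and $\theta(px)=-\theta(x)/x$ if $p>0$. The zeros of $\theta$ are simple and form the set $p^{\mathbb Z}$. For $p=0$ we read $p^{\mathbb Z}=\{1\}$ and $p^0=1$, and every sum over an exponent $k$ of $p$ is restricted to $k=0$. For $c\in\mathbb R\setminus\mathbb Z$ put
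\[
\delta_c(x)=\frac{\theta(p^{-c}x)}{\theta(p^{-c})\,\theta(x)}\quad(p>0),
\qquad
\delta_c(x)=\frac{x^{\lceil c\rceil}}{1-x}\quad(p=0).
\]
In both cases $(1-x)\delta_c(x)\to1$ as $x\to1$.

Let $H$ be a maximal torus of a complex reductive group, with roots $\Phi\supset\Phi^+$ and Weyl group $W$. We assume that each root takes the value $1$ on some cocharacter. This holds for adjoint groups and their Levi subgroups. Let $E$ be the real span of the character lattice. A function on $H$ is \emph{regular} if it is holomorphic ($p>0$) or a Laurent polynomial ($p=0$). A meromorphic function $f$ has \emph{growth} $\Lambda\in E$ if
\[
\begin{cases}
f(p^\eta\bw)=p^{\langle\Lambda,\eta\rangle}f(\bw)\text{ for every cocharacter }\eta &(p>0),\\
f=f_1/f_2\text{ with }f_1,f_2\text{ regular and }\cN(f_1)\subset\cN(f_2)+\Lambda &(p=0).
\end{cases}
\]
Here $\cN$ denotes the Newton polytope. The functions of a given growth form a vector space, and growths add under multiplication. We use two facts repeatedly.
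\begin{itemize}
\item[(G1)] A regular function of growth $\Lambda$ is zero if $\Lambda$ is not a character, and is constant if $\Lambda=0$.
\item[(G2)] If $f$ has a growth and no pole along $e^\alpha=1$, where $\alpha\in\Phi$, then it has no pole along $e^\alpha\in p^{\mathbb Z}$.
\end{itemize}
The first follows from the Laurent expansion, and the second by translating by $p^\eta$.

Choose parameters $q_\alpha$ which are constant on $W$-orbits of roots. If $p>0$, let $q_\alpha=p^{h_\alpha}$ with $h_\alpha\in\mathbb R\setminus\mathbb Z$. If $p=0$, let $q_\alpha\in\mathbb C\setminus\{0,1\}$ and set $h_\alpha=0$. Put $\gamma_\alpha(x)=\theta(q_\alpha x)/\theta(x)$. As functions of $x$, the ratios $\gamma_\alpha^{\pm1}$ have growth $\mp h_\alpha$, and $\delta_c$ has growth $c$.

Let $\cO\subset E$ be a $W$-orbit and $v\mapsto\nu_v$ a $W$-equivariant map $\cO\to E$. We assume that $\nu$ is \emph{generic}: for $v,v'\in\cO$ and a cocharacter $\eta$,
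\[
\langle v-v',\eta\rangle\ne0\ \Longrightarrow\
\langle\nu_v-\nu_{v'},\eta\rangle\notin\mathbb Q+\textstyle\sum_\alpha\mathbb Qh_\alpha .
\]
This excludes countably many hyperplanes. For $v\in\cO$ define
\begin{gather*}
\Inv(v)=\{\alpha\in\Phi^+:\langle v,\alpha^\vee\rangle<0\},\qquad
T(v)=\{\alpha\in\Phi^+:\langle v,\alpha^\vee\rangle>0\},\\
V_v=\prod_{\alpha\in T(v)}\theta(q_\alpha e^\alpha),\qquad
\Delta_v=V_v\prod_{\alpha\in\Inv(v)}\theta(e^{-\alpha}),\\
\Pi_v=V_v\prod_{\alpha\in\Inv(v)}\theta(q_\alpha e^{-\alpha}),\qquad
\Lambda_v=\nu_v-\sum_{\alpha\in\Inv(v)}h_\alpha\alpha .
\end{gather*}
Note that $\Pi_{\sigma v}=\sigma(\Pi_v)$ for $\sigma\in W$. Genericity gives
\begin{equation}\label{gen}
\langle v-v',\eta\rangle\ne0\ \Longrightarrow\ \langle\Lambda_v-\Lambda_{v'},\eta\rangle\notin\mathbb Z .
\end{equation}
The Bruhat order on $\cO$ is generated by $v>s_\alpha v$ for $\alpha\in\Inv(v)$. For such $\alpha$, the vector $s_\alpha v-v$ is a positive multiple of $\alpha$.

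\subsection{The boundary factor and the weight functions}

Let $d=1$ in type $B_N$ and $d=2$ in type $C_N$. The positive roots are $t_k\pm t_j$ $(j<k)$ and $dt_j$, and $w_j=e^{t_j}$. We take $H$ to be the adjoint torus, which is $(\mathbb C^\times)^N$ in type $B$ and its quotient by $\pm1$ in type $C$. We write $q,h,\gamma$ for the data attached to $t_k\pm t_j$, and $q_0,h_0,\gamma_0$ for those attached to $dt_j$.

For $M\subset[N]$ put $\one_M=\sum_{j\in M}t_j$, and identify $M$ with the vector $v_M=\one_{[N]}-2\cdot\one_M$. These vectors form a $W$-orbit, and
\[
\Inv(M)=\{dt_j\}_{j\in M}\cup\{t_j+t_k\}_{j<k,\ j,k\in M}\cup\{t_k-t_j\}_{j<k,\ j\notin M,\ k\in M}.
\]
Fix a real number $\kappa\notin\mathbb Q+\mathbb Qh+\mathbb Qh_0$ and put $\nu_M=\kappa v_M/2$. We write $M\ge I$ if $|M\cap[k,N]|\ge|I\cap[k,N]|$ for all $k$. This is the order used in \cite{M}.

\begin{Definition}
Set $\cZ^\kappa_0=1$. For $m\ge1$ the \emph{boundary factor} is
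\begin{align}\label{Z}
\cZ^\kappa_m(u_1,\dots,u_m)={}&\prod_{i}\frac1{\gamma_0(u_i^{-d})}\prod_{i<j}\frac1{\gamma(u_i^{-1}u_j^{-1})}\notag\\
&\times\sum_{(B_1,\dots,B_l)}\ \prod_{a<b}\ \prod_{i\in B_a,\,j\in B_b}\gamma(u_i/u_j)
\sum_{\zeta_1,\dots,\zeta_l}\ \prod_{a=1}^l\tau_a\,\delta_{-e_a}(\zeta_a/\zeta_{a-1}).
\end{align}
The first sum is over ordered partitions of $[m]$ into blocks of size one or two. We put $\zeta_0=1$ and
\[
m_a=|B_a|+\dots+|B_l|,\qquad e_a=m_a\bigl(\kappa+dh_0+(m_a-1)h\bigr)/d .
\]
If $B_a=\{i\}$, then $\zeta_a=u_i^{-d}$ and $\tau_a=\theta(q_0)$. If $B_a=\{i,j\}$, then $\zeta_a$ runs over the solutions of $\zeta_a^{2/d}u_iu_j=p^k$ with integers $0\le k<2/d$, and
\[
\tau_a=\tfrac d2\,\theta(q)\,p^{k(\kappa+(2m_a-3)h)}\,
\gamma_0(\zeta_a^{-1}u_i^{-d})\,\gamma_0(\zeta_a^{-1}u_j^{-d}).
\]
\end{Definition}

In type $C$ the inner sum has one term. A block $\{i,j\}$ then has $\zeta_a=(u_iu_j)^{-1}$ and $\tau_a=\theta(q)\gamma_0(u_i/u_j)\gamma_0(u_j/u_i)$.

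\begin{Definition}
Let $I=\{i_1<\dots<i_r\}\subset[N]$ and $\bu=(u_1,\dots,u_n)$. For $n\ge r$ the \emph{weight function} is
\begin{align}\label{W}
\cW_I(\bu|\bw)=\frac1{(n-r)!}\sum_{\sigma\in S_n}\sigma\Biggl[\,
&\prod_{a=1}^r\Biggl\{
\frac{\theta(q)\,\delta_{c_a}(w_{i_a}/u_a)}{\gamma_0(u_a^{-d})\prod_{k=1}^{i_a}\gamma(w_k/u_a)}
\prod_{b<a\text{ or }b>r}\frac{\gamma(u_b/u_a)}{\gamma(u_a^{-1}u_b^{-1})}\Biggr\}\notag\\
&\times\cZ^{\kappa+2rh}_{n-r}(u_{r+1},\dots,u_n)\Biggr],
\end{align}
where $\sigma$ permutes $\bu$ and $c_a=-\kappa-dh_0-(i_a+2r-2a)h$. For $n<r$ we set $\cW_I=0$. For $M\subset[N]$ put $\bw_M=(w_j)_{j\in M}$. The \emph{normalized specialization} is
\[
\tW_{M,I}=\Pi_M\,\cW_I(\bw_M|\bw).
\]
\end{Definition}

The factor $\theta(q)\delta_{c_a}(x)/\gamma(x)$ in \eqref{W} is regular at $x=1$, with value $1$. Following \cite{IN}, we call a sequence of symmetric functions $f(u_1,\dots,u_n)$, $n\ge0$, \emph{supersymmetric} if
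\[
f(\bu,x,x^{-1})=f(\bu),\qquad f(\bu,\varepsilon)=f(\bu)\quad\text{whenever }\varepsilon^d=1 .
\]

\subsection{Main properties}

\begin{thm}\label{main}
The function $\cW_I$ is supersymmetric in $\bu$. For all subsets $I,M\subset[N]$, the function $\tW_{M,I}$ is regular and has the following properties.
\begin{enumerate}
\item[(i)] $\tW_{M,I}=0$ unless $M\ge I$, and $\tW_{I,I}=\Delta_I$.
\item[(ii)] $\tW_{M,I}$ is divisible by $V_M$.
\item[(iii)] $\tW_{M,I}=\tW_{s_\alpha M,I}$ on $e^\alpha=1$, for every root $\alpha$.
\item[(iv)] $\tW_{M,I}/\Delta_M$ has growth $\Lambda_I-\Lambda_M$. For $p=0$ this reads
\[
\cN(\tW_{M,I})\subset\cN(\Delta_M)+\kappa(\one_M-\one_I).
\]
\end{enumerate}
For fixed $I$, no other collection of regular functions indexed by $M\subset[N]$ has these properties.
\end{thm}

In the trigonometric case the sum \eqref{Z} is a Pfaffian. Put $a(x,y)=(x-y)/(xy-1)$ and
\[
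Q(x,y)=\frac{(1-q_0)^2(xy)^{d\lfloor\kappa/d\rfloor}}{(1-q_0x^{-d})(1-q_0y^{-d})}
+\frac{q_0(1-q)(xy)^{\lfloor\kappa\rfloor}(1-x^{-d})(1-y^{-d})}{(1-qx^{-1}y^{-1})(1-q_0x^{-d})(1-q_0y^{-d})}.
\]

\begin{prop}\label{pf}
Let $p=0$. For even $m$,
\begin{equation}\label{pfeq}
\cZ_m^\kappa(\bu)=\frac{\operatorname{Pf}\bigl(a(u_i,u_j)\,Q(u_i,u_j)\bigr)_{1\le i,j\le m}}{\prod_{i<j}a(u_i,u_j)} .
\end{equation}
For odd $m$ we have $\cZ^\kappa_m(\bu)=\cZ^\kappa_{m+1}(\bu,1)$. In particular, $\cW_I$ depends on $\kappa$ only through $\lfloor\kappa\rfloor$.
\end{prop}

For $-1<\kappa<0$, \eqref{pfeq} is the Pfaffian of \cite{GGMW} in the variables $u_i^{-1}$. Its boundary parameters are $(q_0^{-1},-1)$ in type $B$ and $(q_0^{-1/2},-q_0^{-1/2})$ in type $C$.

\begin{thm}\label{geom}
Let $q_0=q$, and let $Y$ be $OG(N,2N+1)$ in type $B$ and $LG(N,2N)$ in type $C$. With the conventions of Appendix~A for $T^*Y$,
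\[
\tW_{M,I}=\Stab(I)|_M\qquad\text{for all }I,M\subset[N].
\]
Here $\Stab$ is the elliptic stable envelope if $p>0$. If $p=0$, it is the $K$-theoretic stable envelope whose slope has weight $-\nu_M$ at $M$. For $p=0$ and $-1<\kappa<0$, the $\tW_{M,I}$ are the restrictions of the motivic Chern class $\mathrm{mC}_{-q}$ of the opposite Schubert cell of $I$.
\end{thm}

Let $\widetilde{WX}_{M,I}$, with $X=B,C$, denote the normalized specialization $\widetilde{WX}_{N,n,r}(\bw_{\mathbf M}|\bw|\mathbf I)$ of \cite{M}. Its definition is recalled in Subsection~4.2.

\begin{thm}\label{compare}
Let $p=0$ and $0<\kappa<1$.
\begin{enumerate}
\item[(i)] Theorem~\ref{main} remains true at $q_0=0$, and
\begin{equation}\label{mot}
\widetilde{WX}_{M,I}=(1-q)^{|M|-|I|}\prod_{j\notin M}(1-qw_j^d)\cdot\tW_{M,I}\big|_{q_0=0}.
\end{equation}
\item[(ii)] Let $M\ge I$. Then $\widetilde{WX}_{M,I}=\tW_{M,I}|_{q_0=q}$ if and only if $|M|\le|I|+1$.
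\end{enumerate}
\end{thm}

\noindent\textbf{Remark.}
Part (i) contains \cite[Theorems 2.9 and 2.14]{M}. Indeed, let $|M|=|I|$. Properties (i) and (iii) of Theorem~\ref{main} give divisibility by $1-w_j^{-d}$ and $1-w_j^{-1}w_k^{-1}$ for distinct $j,k\in M$. The functional $\varphi_M(\mu)=\sum_{j\in M}\mu_j+2\sum_{j\notin M}\mu_j$ of \cite{M} takes the value $-|I\setminus M|$ on $\one_M-\one_I$. Letting $\kappa\to0$ and $\kappa\to1$ in (iv) therefore gives $M$-smallness.

\medskip
\noindent\textbf{Example.}
For $N=2$ the only exception allowed by (ii) is $M=\{1,2\}$, $I=\emptyset$. Proposition~\ref{pf} gives
\[
\tW_{\{1,2\},\emptyset}\big|_{q_0=q}=(1-q)^2(1-qw_1^{-1}w_2^{-1})+q(1-q)(1-w_1^{-d})(1-w_2^{-d}),
\]
and $\widetilde{WX}_{\{1,2\},\emptyset}$ is the first term. This accounts for the agreement in fifteen of sixteen entries reported in \cite{M}.

\section{Algebraic properties of the weight functions}

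\subsection{Uniqueness, recursive relations and stability}

We work with an arbitrary root system and orbit as in Subsection~2.1. An \emph{envelope} of $\omega\in\cO$ is a collection $(f_v)_{v\in\cO}$ of regular functions such that
\begin{itemize}
\item[(E1)] $f_\omega=\Delta_\omega$;
\item[(E2)] $f_v/V_v$ is regular;
\item[(E3)] $f_v=f_{s_\alpha v}$ on $e^\alpha=1$, for every root $\alpha$;
\item[(E4)] $f_v/\Delta_v$ has growth $\Lambda_\omega-\Lambda_v$.
\end{itemize}
The reflection $s_\alpha$ fixes the hypersurface $e^\alpha=1$ pointwise, so $\Pi_v=\Pi_{s_\alpha v}$ there. Hence (E3) is equivalent to the same condition for $f_v/\Pi_v$. Also, (E4) holds if and only if $f_v/\Pi_v$ has growth $\Lambda_\omega-\nu_v$.

\begin{lem}\label{rigid}
Let $v\ne\omega$. A function $f_v$ which satisfies {\rm(E2)} and {\rm(E4)} and vanishes on $e^\alpha=1$ for all $\alpha\in\Inv(v)$ is zero.
\end{lem}

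\begin{proof}
By (E2), $f_v/\Delta_v$ has at most simple poles, along $e^\alpha\in p^{\mathbb Z}$ with $\alpha\in\Inv(v)$. They are absent by the hypothesis and (G2). Now apply \eqref{gen} and (G1).
\end{proof}

\begin{prop}\label{exist}
Every $\omega\in\cO$ has exactly one envelope $(S_{v,\omega})_{v\in\cO}$. It satisfies $S_{v,\omega}=0$ unless $v\ge\omega$.
\end{prop}

\begin{proof}
Uniqueness follows by increasing induction on $v$, applying (E3) and Lemma~\ref{rigid} to the difference of two envelopes. The same induction over the elements $v\not\ge\omega$ gives the vanishing.

If $T(\omega)=\emptyset$, an envelope is given by $f_\omega=\Delta_\omega$ and $f_v=0$ for $v\ne\omega$. Every other element of $\cO$ is reached by steps $\omega\mapsto s\omega$, where $s=s_\alpha$ and $\alpha\in\Inv(\omega)$ is simple. For such a step $\Inv(s\omega)=s(\Inv(\omega)\setminus\{\alpha\})$. Hence
\[
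\Lambda_{s\omega}=s\Lambda_\omega-h_\alpha\alpha=\Lambda_\omega+c\alpha
\]
for some $c$, and $c\notin\mathbb Z$ by \eqref{gen}. Given an envelope $f$ of $\omega$, we check that
\[
f'_v=\gamma_\alpha(e^\alpha)\,s(f_{sv})-\theta(q_\alpha)\,\delta_c(e^\alpha)\,f_v
\]
is an envelope of $s\omega$.

After division by $\Pi_v=s(\Pi_{sv})$ both terms have growth $\Lambda_{s\omega}-\nu_v$, which is (E4). Their residues along $e^\alpha=1$ cancel by (E3). Applying (G2) to $f'_v/\Pi_v$, we see that $f'_v$ is regular.

Since $s$ permutes $\Phi^+\setminus\{\alpha\}$, the product $\theta(q_\alpha e^\alpha)s(V_{sv})$ is divisible by $V_v$. So $V_v$ divides $\theta(e^\alpha)f_v'$. The zero sets of $V_v$ and $\theta(e^\alpha)$ have no common component, and (E2) follows. As $f_{s\omega}=0$, we have $f'_{s\omega}=\gamma_\alpha(e^\alpha)s(\Delta_\omega)=\Delta_{s\omega}$, which is (E1).

For a root $\beta\ne\pm\alpha$, each of the two terms satisfies (E3), because $ss_\beta v=s_{s\beta}sv$. For $\beta=\alpha$, write $f_v-f_{sv}=(1-e^\alpha)g$ with $g$ regular. Then
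\[
f'_v-f'_{sv}=-\gamma_\alpha(e^\alpha)(1-e^{-\alpha})\,s(g)-\theta(q_\alpha)\delta_c(e^\alpha)(1-e^\alpha)\,g .
\]
On $e^\alpha=1$ this equals $\theta(q_\alpha)g-\theta(q_\alpha)g=0$.
\end{proof}

We write $\hS_{v,\omega}=S_{v,\omega}/\Pi_v$.

\begin{lem}\label{stab}
In type $B$ or $C$, let $L\ge\max_j|v_j|$ for $v\in\cO$, and put $v^+=(v,L,\dots,L)\in\mathbb R^{N'}$. Suppose that the orbit of $v^+$ in rank $N'$ carries a generic map $\nu$ with $\nu_{v^+}=(\nu_v,\ell,\dots,\ell)$ for a constant $\ell$. Then $\hS_{v^+,\omega^+}=\hS_{v,\omega}$.
\end{lem}

\begin{proof}
We have $\Inv(v^+)=\Inv(v)$, and hence $\Lambda_{\omega^+}-\Lambda_{v^+}=\Lambda_\omega-\Lambda_v$. So $S_{v^+,\omega^+}-\Pi_{v^+}\hS_{v,\omega}$ satisfies (E2) and (E4) at $v^+$, and is zero for $v=\omega$. It vanishes for all $v$ by increasing induction, using (E3) and Lemma~\ref{rigid}.
\end{proof}

\subsection{Branching formula}

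Let $\xi$ be a dominant cocharacter and put $|\alpha|=\langle\alpha,\xi\rangle$ for $\alpha\in\Phi^+$. The roots orthogonal to $\xi$ form a Levi subsystem, with Weyl group $W_\xi$. Put
\[
G_v=\prod_{\alpha\in\Inv(v),\,|\alpha|>0}\gamma_\alpha(e^{-\alpha}),\qquad
\nu^\xi_v=\nu_v-\sum_{\alpha\in\Inv(v),\,|\alpha|>0}h_\alpha\alpha .
\]
The map $\nu^\xi$ is $W_\xi$-equivariant and generic. For $v\in W_\xi\omega$, let $\hS^\xi_{v,\omega}$ be the function $\hS$ for the Levi subsystem, the orbit $W_\xi\omega$ and the map $\nu^\xi$.

A \emph{chain} is a sequence $v_0,\dots,v_l$ with $l\ge0$ and $v_a=s_{\alpha_a}v_{a-1}$, where $\alpha_a\in\Inv(v_{a-1})$ and $|\alpha_a|>0$. The number $\langle v_a,\xi\rangle$ increases strictly along a chain.

\begin{thm}\label{branch}
For all $v,\omega\in\cO$,
\begin{equation}\label{br}
G_v\,\hS_{v,\omega}=\sum_{v=v_0,\dots,v_l}\hS^\xi_{v_l,\omega}\sum_{\zeta_1,\dots,\zeta_l}\ \prod_{a=1}^l\rho_a\,\delta_{-e_a}(\zeta_a/\zeta_{a-1}).
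\end{equation}
The first sum is over chains from $v$ to $W_\xi\omega$. Here $\zeta_0=1$ and $e_a=\langle\Lambda_\omega-\Lambda_{v_{a-1}},\xi\rangle$. With $\alpha=\alpha_a$, the variable $\zeta_a$ runs over the solutions of $\zeta_a^{|\alpha|}e^{\alpha}=p^k$ with integers $0\le k<|\alpha|$, and
\[
\rho_a=\frac{\theta(q_\alpha)}{|\alpha|}\;p^{k(h_\alpha-\langle\nu_{v_{a-1}},\alpha^\vee\rangle)}\;
\frac{G_{v_{a-1}}}{\gamma_\alpha(e^{-\alpha})\,G_{v_a}}\bigg|_{\bw\mapsto\zeta_a^\xi\bw}.
\]
\end{thm}

\begin{proof}
Fix a generic $\bw\in H$ and put $F_v(x)=(G_v\hS_{v,\omega})(x^\xi\bw)$ for $x\in\mathbb C^\times$. Up to a factor independent of $x$, this is $(S_{v,\omega}/\Delta_v)(x^\xi\bw)$. Thus $F_v$ has growth $c=\langle\Lambda_\omega-\Lambda_v,\xi\rangle$. Its poles are simple, and they can occur only where $x^{|\alpha|}e^\alpha\in p^{\mathbb Z}$ with $\alpha\in\Inv(v)$ and $|\alpha|>0$. We distinguish three cases.

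Suppose that $\langle v,\xi\rangle\ge\langle\omega,\xi\rangle$ and $v\notin W_\xi\omega$. A downward Bruhat step with $|\alpha|=0$ preserves the $W_\xi$-orbit, and any other downward step increases $\langle\cdot,\xi\rangle$. Hence $v\not\ge\omega$, and both sides of \eqref{br} vanish.

Suppose that $v\in W_\xi\omega$. If $\alpha\in\Inv(v)$ and $|\alpha|>0$, then $S_{s_\alpha v,\omega}=0$ by the first case. By (E3) and (G2), $S_{v,\omega}/\Delta_v$ has no pole along $e^\alpha\in p^{\mathbb Z}$. Let $D_v$ be the product of the factors of $\Delta_v$ with $|\alpha|>0$. We have $D_{\sigma v}=\sigma(D_v)$ for $\sigma\in W_\xi$. So the functions $S_{v,\omega}/D_v$, $v\in W_\xi\omega$, satisfy (E1)--(E4) for the Levi subsystem. Uniqueness gives $G_v\hS_{v,\omega}=\hS^\xi_{v,\omega}$, which is \eqref{br}. In this case $c=0$ and $F_v$ has no poles, so $F_v$ is constant.

Finally suppose that $\langle v,\xi\rangle<\langle\omega,\xi\rangle$. Then $c\notin\mathbb Z$ by \eqref{gen}. The possible poles of $F_v$ modulo $p^{\mathbb Z}$ are represented by the solutions $\zeta$ of $\zeta^{|\alpha|}e^\alpha=p^k$ with $0\le k<|\alpha|$. We have
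\begin{equation}\label{pfrac}
F_v(x)=\sum_{\alpha,\zeta}R_\zeta\,\delta_{-c}(\zeta/x),\qquad
R_\zeta=\lim_{x\to\zeta}(1-\zeta/x)F_v(x),
\end{equation}
because the difference of the two sides is regular and has growth $c$.

To compute $R_\zeta$, put $v'=s_\alpha v$. The functions $\hS_{v,\omega}$ and $\hS_{v',\omega}$ agree on $e^\alpha=1$, and their growths differ by $\nu_{v'}-\nu_v=-\langle\nu_v,\alpha^\vee\rangle\alpha$. Hence
\[
\hS_{v,\omega}=p^{-k\langle\nu_v,\alpha^\vee\rangle}\hS_{v',\omega}\qquad\text{on }e^\alpha=p^k .
\]
The only singular factor of $F_v$ at $x=\zeta$ is
\[
\gamma_\alpha\bigl(p^{-k}(\zeta/x)^{|\alpha|}\bigr)\sim\frac{p^{kh_\alpha}\,\theta(q_\alpha)}{|\alpha|\,(1-\zeta/x)}.
\]
Therefore $R_\zeta=\rho\,F_{v'}(\zeta)$, where $\rho$ is the factor attached to the step $v\to v'$ in the statement. Since $\alpha\notin\Inv(v')$, the point $\zeta$ is not among the possible poles of $F_{v'}$. We may thus iterate \eqref{pfrac}, starting at $x=1$, until one of the first two cases is reached. This gives \eqref{br}.
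\end{proof}

\begin{corollary}\label{Zprop}
In type $B_m$ or $C_m$ we have $\cZ^\kappa_m(\bw)=\hS_{[m],\emptyset}$. Consequently $\cZ_m^\kappa$ is supersymmetric, it has growth $\kappa\one_{[m]}$, and $\Pi_{[m]}\cZ^\kappa_m$ is regular.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{branch} with $\xi=(1,\dots,1)/d$. Then $x^\xi$ multiplies $w_i^d$ by $x$ and $w_iw_j$ by $x^{2/d}$. The $W_\xi$-orbit of $\emptyset$ is a point, so $\hS^\xi=1$. A chain from $[m]$ to $\emptyset$ removes successively blocks $B_1,\dots,B_l$ of size one or two. The numbers $e_a$ in \eqref{br} and \eqref{Z} agree, and the prefactor in \eqref{Z} is $1/G_{[m]}$.

It remains to compute $\rho_a$. Let $j'$ lie in a block after $B_a$. If $B_a=\{i\}$, then $j'$ contributes $\gamma(\zeta_a^{-2/d}w_i^{-1}w_{j'}^{-1})=\gamma(w_i/w_{j'})$. If $B_a=\{i,j\}$, it contributes
\[
\gamma(p^{-k}w_j/w_{j'})\,\gamma(p^{-k}w_i/w_{j'})=q^{2k}\,\gamma(w_j/w_{j'})\,\gamma(w_i/w_{j'}).
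\]
In the latter case there are $m_a-2$ such indices, and $\langle\nu_{v_{a-1}},\alpha_a^\vee\rangle=-\kappa$. These powers of $q$ and the remaining factors of $\rho_a$ combine to $\tau_a$. This proves the equality.

Symmetry is visible in \eqref{Z}. Supersymmetry follows from (E3) for the roots $t_{m-1}+t_m$ and $dt_m$, together with Lemma~\ref{stab} for $L=1$ and $\ell=\kappa/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

By Proposition~\ref{exist}, it suffices to verify the listed properties. In a summand of \eqref{W} we call $u_1,\dots,u_r$ the \emph{labelled} variables. Since $\cZ$ is symmetric, \eqref{W} is a sum over ordered choices of the labelled variables.

\medskip\noindent\emph{Growth.}
The ratio $\gamma(u_b/u_a)/\gamma(u_a^{-1}u_b^{-1})$ has growth $0$ in $u_a$ and $-2h$ in $u_b$. By Corollary~\ref{Zprop}, a summand has growth $(\kappa+2rh)-2rh=\kappa$ in each unlabelled variable. In a labelled variable $u_a$ its growth is
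\[
-c_a-dh_0-i_ah-2(r-a)h=\kappa .
\]
In $w_k$ with $k\notin I$ the growth is $h\,\#\{a:i_a>k\}$. In $w_{i_a}$ it is
\[
c_a+(r-a+1)h=-\kappa-dh_0-(r-1)h-(i_a-a)h .
\]
The growths in $\bw$ are thus the coordinates of $-\kappa\one_I-\sum_{\alpha\in\Inv(I)}h_\alpha\alpha$. The count remains valid, factor by factor, after the substitution $\bu=\bw_M$. So $\cW_I(\bw_M|\bw)$ has growth $\Lambda_I-\nu_M$, which is (iv).

The function $\cW_I$ is symmetric and has at most a simple pole along $u_a=u_b$, so it has no pole there. By quasi-periodicity it has none along $u_a/u_b\in p^{\mathbb Z}$. Its poles therefore come only from theta functions containing $q$ or $q_0$.

\medskip\noindent\emph{Supersymmetry and congruences.}
Set two variables equal to $x$ and $x^{-1}$. If one of them is labelled, the summand contains $1/\gamma(1)=0$. If neither is labelled, they drop out of $\cZ$ by Corollary~\ref{Zprop}. For each labelled $u_a$ they then contribute
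\[
\frac{\gamma(xu_a^{-1})}{\gamma(x^{-1}u_a^{-1})}\cdot\frac{\gamma(x^{-1}u_a^{-1})}{\gamma(xu_a^{-1})}=1 .
\]
Now set one variable equal to $\varepsilon$ with $\varepsilon^d=1$. If it is labelled, the summand contains $1/\gamma_0(1)=0$. Otherwise it drops out, since $\varepsilon=\varepsilon^{-1}$. Hence $\cW_I$ is supersymmetric.

On $e^\alpha=1$, the tuples $\bw_M$ and $\bw_{s_\alpha M}$ agree up to a permutation, a pair $(x,x^{-1})$, or an entry $\varepsilon$. This gives (iii).

\medskip\noindent\emph{Support and diagonal values.}
Consider a summand which is nonzero at $\bu=\bw_M$, and write $u_a=w_{k_a}$ in it. The factors $1/\gamma(w_k/u_a)$ with $k<i_a$ force
\begin{equation}\label{ka}
k_a\ge i_a\qquad(1\le a\le r).
\end{equation}
The $k_a$ are distinct elements of $M$, so $M\ge I$. If $M=I$, then $k_a=i_a$ for all $a$. The numerators $\gamma(w_{i_b}/w_{i_a})$ with $b<a$ cancel the corresponding denominators. What remains is $\prod_{\alpha\in\Inv(I)}\gamma_\alpha(e^{-\alpha})^{-1}=\Delta_I/\Pi_I$. This proves (i).

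\medskip\noindent\emph{Regularity and divisibility.}
We must show that
\[
\prod_{\alpha\in\Inv(M)}\theta(q_\alpha e^{-\alpha})\cdot\cW_I(\bw_M|\bw)
\]
is regular. It is enough to cancel the denominators containing $q$ or $q_0$ in each nonzero summand. By Corollary~\ref{Zprop}, each of $\theta(q_0u_a^{-d})$ and $\theta(qu_a^{-1}u_b^{-1})$ occurs at most once. These correspond to roots in $\Inv(M)$.

The other nonconstant denominators are $\theta(qw_k/w_{k_a})$ with $a\le r$, $k\le i_a$ and $k\ne k_a$. By \eqref{ka} we have $k<k_a$. If $k\notin M$, then $t_{k_a}-t_k\in\Inv(M)$. If $k\in M$, then $k=k_b$ for some $b\ne a$. Either $b>r$, or $i_b\le k\le i_a$ and hence $b<a$. In both cases the numerator of $\gamma(u_b/u_a)$ cancels this denominator. This proves regularity and (ii). \qed

\subsection{Proof of Proposition~\ref{pf}}

Let $P_m$ be the right-hand side of \eqref{pfeq} for even $m$, and put $P_m(\bu)=P_{m+1}(\bu,1)$ for odd $m$. For $\varepsilon^d=1$, direct substitution gives
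\begin{gather*}
Q(x,x^{-1})=1,\qquad Q(x,\varepsilon)=\frac{(1-q_0)\,x^{d\lfloor\kappa/d\rfloor}}{1-q_0x^{-d}},\\
a(u,x)\,a(u,x^{-1})=1,\qquad a(u,\varepsilon)=\varepsilon .
\end{gather*}
The Pfaffian is antisymmetric. Hence $P_m$ is symmetric and $\Pi_{[m]}P_m$ is a Laurent polynomial, where $\Pi_{[m]}$ is taken in rank $m$ in the variables $\bu$.

We claim that $P$ is supersymmetric. Let $m$ be even. As $u_{m-1}u_m\to1$, only the terms of the Pfaffian which match $m-1$ with $m$ survive, and they give $P_{m-2}$. The same relation for odd $m$ follows by symmetry. For even $m$ the formulas above show that $P_m(\bu,\varepsilon)$ does not depend on $\varepsilon$, so it equals $P_{m-1}(\bu)$. For odd $m$ we then get $P_m(\bu,\varepsilon)=P_{m+1}(\bu,\varepsilon,\varepsilon)=P_{m-1}(\bu)$.

We now use induction on $m$. By the claim and Corollary~\ref{Zprop}, the difference $P_m-\cZ_m^\kappa$ vanishes when $u_iu_j=1$ $(i\ne j)$ or $u_i^d=1$. So $(P_m-\cZ^\kappa_m)\,\Pi_{[m]}/\Delta_{[m]}$ is a Laurent polynomial. As functions of $x$ alone, $a(x,y)^{\pm1}$ has growth $0$ and $Q(x,y)$ has growth $\kappa$. Our Laurent polynomial therefore has growth $\kappa\notin\mathbb Z$ in $u_1$, and it vanishes by (G1). \qed

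\section{Further properties of the weight functions}

\subsection{Relation with stable envelopes}

\begin{proof}[Proof of Theorem~\ref{geom}]
We show for any $Y=G/P$, with all $q_\alpha=q$, that the restrictions $\Stab(\omega)|_v$ form an envelope. Conditions (E1), (E3) and (E4) are among the properties recalled in Appendix~A.

Condition (E2) follows from the support condition, as in \cite{RTV}. The point $v$ has an $H$-invariant neighbourhood which is the product of the cell $B^-v$ with a transverse slice. In this neighbourhood every cell is the product of $B^-v$ with a subset of the slice. A covector conormal to a cell therefore vanishes along the first factor. So near $v$ the support of $\Stab(\omega)$ lies in a smooth invariant subvariety of $T^*Y$ whose normal weights at $v$ are $qe^\alpha$, $\alpha\in T(v)$. The restriction to $v$ is then divisible by the Euler class of this normal space, which is $V_v$ up to a unit.

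Proposition~\ref{exist} and Theorem~\ref{main} now give the equality. For $p=0$ and small negative $\kappa$ the slope is small and anti-ample, so $\Stab(I)$ is the motivic Chern class. By Proposition~\ref{pf}, $\cW_I$ is the same for all $-1<\kappa<0$.
\end{proof}

\subsection{Relation with Motegi's weight functions}

\begin{proof}[Proof of Theorem~\ref{compare}]
(i) By Proposition~\ref{pf}, the functions $\cW_I$ and $\tW_{M,I}$ have limits as $q_0\to0$. The Newton polytopes of the Laurent polynomials $\tW_{M,I}/V_M$ lie in $\cN(\Delta_M/V_M)+\kappa(\one_M-\one_I)$, which does not depend on $q_0$. Hence regularity and (i)--(iv) pass to the limit, as does supersymmetry. Uniqueness persists because the proof of Lemma~\ref{rigid} does not use $q_0\ne0$.

At $q_0=0$ we have $Q=1$. Schur's Pfaffian identity, in the variables $(1-u_i)/(1+u_i)$, gives $\cZ_m^\kappa=1$. Moreover $\delta_{c_a}(x)=1/(1-x)$. Comparing \eqref{W} with the symmetrization formula \cite[Theorem 2.1]{M} summand by summand, we find
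\[
WX_{N,n,r}(\bu|\bw|I)=\prod_{a=1}^n\prod_{k=1}^N(1-qw_k/u_a)\prod_{a<b}(1-qu_a^{-1}u_b^{-1})\cdot\cW_I(\bu|\bw)\big|_{q_0=0}.
\]
Put $s=|M|$ and $r=|I|$. By \cite[Section 4]{M}, $\widetilde{WX}_{M,I}$ is zero for $s<r$, and for $s\ge r$ it may be computed with $n=s$. The normalization of \cite{M} then reads
\[
\widetilde{WX}_{M,I}=(1-q)^{s-r}\,
\frac{\prod_{j\notin M}(1-qw_j^d)\prod_{j<k,\ j,k\notin M}(1-qw_jw_k)}{\prod_{j,k\in M}(1-qw_k/w_j)}\;
WX_{N,s,r}(\bw_M|\bw|I).
\]
The two formulas give \eqref{mot}.

(ii) Suppose that $s-r\le1$. We have $\cZ^\kappa_0=1$ and $\cZ^\kappa_1(u)=(1-q_0)/(1-q_0u^{-d})$. So \eqref{W} gives
\[
\tW_{M,I}=(1-q_0)^{s-r}\prod_{j\notin M}(1-q_0w_j^d)\cdot\tW_{M,I}\big|_{q_0=0}.
\]
At $q_0=q$ the right-hand side is \eqref{mot}.

Suppose that $s-r\ge2$. Since $M\ge I$, we also have $M\setminus I\ge I\setminus M$. So there is an injection $\phi:I\setminus M\to M\setminus I$ with $\phi(i)>i$. Impose $w_{\phi(i)}=w_i$, and give the other $s-r$ variables indexed by $M\setminus I$ the values $x,x^{-1},1,\dots,1$. Keep $x$ and the remaining variables generic.

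At this point Theorem~\ref{main}(iii) gives $\tW_{M,I}=\Delta_I$, both for $q_0=0$ and for $q_0=q$. This value is nonzero, because an equality $w_j=w_i$ with $i\in I$ and $j\notin I$ occurs only for $j>i$. By \eqref{mot},
\[
\frac{\widetilde{WX}_{M,I}}{\tW_{M,I}|_{q_0=q}}
=(1-q)^{s-r}\,\frac{\prod_{j\notin M}(1-qw_j^d)}{\prod_{j\notin I}(1-qw_j^d)}
=\frac{(1-q)^2}{(1-qx^d)(1-qx^{-d})}\ne1 .\qedhere
\]
\end{proof}

\subsection{Biorthogonality}

We return to an arbitrary root system and orbit. Put $A_{v,\omega}=S_{v,\omega}/\Delta_v$ and $q(v)=\prod_{\alpha\in\Inv(v)}q_\alpha$. Let $S',\Delta',\Lambda',A'$ be the objects defined by the orbit $-\cO$, the parameters $q_\alpha^{-1}$, and the generic map
\[
\nu'_{-v}=-\nu_v-\sum_{\alpha\in\Phi,\ \langle v,\alpha^\vee\rangle>0}h_\alpha\alpha .
\]
With this choice $\Lambda'_{-v}=-\Lambda_v$.

\begin{thm}\label{orth}
The inverse of the matrix $A$ is given by
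\[
(A^{-1})_{\omega,v}=\frac{q(\omega)}{q(v)}\,A'_{-v,-\omega}.
\]
\end{thm}

\begin{proof}
For $\omega,\mu\in\cO$, the identity $\theta(1/x)=-\theta(x)/x$ gives
\[
\sum_{v\in\cO}\frac{A'_{-v,-\mu}\,A_{v,\omega}}{q(v)}
=\sum_{v\in\cO}\frac{S'_{-v,-\mu}\,S_{v,\omega}}{\prod_{\alpha\in\Phi,\ \langle v,\alpha^\vee\rangle>0}\theta(q_\alpha e^\alpha)\,\theta(e^{-\alpha})}.
\]
Every term has growth $\Lambda_\omega-\Lambda_\mu$. By (E2), the term of $v$ has at most simple poles, along $e^\alpha\in p^{\mathbb Z}$ with $s_\alpha v\ne v$. On $e^\alpha=1$ the numerators for $v$ and $s_\alpha v$ agree. Their denominators are exchanged by $s_\alpha$, so the residues cancel. By (G2) the sum is regular, and by (G1) it vanishes for $\mu\ne\omega$. For $\mu=\omega$, triangularity leaves only the term $v=\omega$, which is $1/q(\omega)$.
\end{proof}

\noindent\textbf{Remark.}
This contains the all-cardinality biorthogonality of \cite[Section 4.3]{M}. Let $p=0$. By Proposition~\ref{pf}, replacing $q_0$ by $q_0^{-1}$ multiplies $A_{M,I}$ by $(-q_0)^{|I|-|M|}$. Writing $\|I\|=\sum_{i\in I}i$, we obtain
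\[
\sum_{I\subset[N]}q^{\|I\|-\|L\|}(-q)^{|L|-|I|}A_{M,I}(q,q_0)\,A_{L^{\mathrm c},I^{\mathrm c}}(q^{-1},q_0)=
\begin{cases}1&(M=L),\\0&(M\ne L).\end{cases}
\]
Taking $0<\kappa<1$ and $q_0\to0$, and using \eqref{mot}, gives Motegi's relation.

\subsection{Isotropic partial flag varieties}

Let $\cO=W\varpi$ be any orbit in type $B_N$ or $C_N$. It indexes the fixed points of an isotropic partial flag variety. As for the double Schubert polynomials of \cite{IMN}, we need a third family of variables $\mathbf z=(z_1,\dots,z_N)$.

Choose $L>\max_j|\varpi_j|$, and work in rank $2N+n$ with variables $(\bw,\mathbf z,\bu)$. For $\omega\in\cO$ put
\[
v^\sharp=(\underbrace{L,\dots,L}_{N},\varpi,\underbrace{-L,\dots,-L}_{n}),\qquad
\omega^+=(\omega,\underbrace{L,\dots,L}_{N+n}).
\]
Extend $\nu$ as in Lemma~\ref{stab}, taking $\nu$ and $\ell$ such that the extension is generic. Define $\cW_\omega(\mathbf z,\bu|\bw)$ to be $1/G_{v^\sharp}$ times the right-hand side of \eqref{br} for $(v^\sharp,\omega^+)$ and $\xi=(1,\dots,1)/d$.

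A position with entry $L$ occurs in no inversion with $|\alpha|>0$. Hence $\cW_\omega$ is a linear combination of the type $A$ functions $\hS^\xi_{v,\omega^+}$, with explicit coefficients depending only on $\mathbf z$ and $\bu$. The type $A$ functions are, up to normalization, specializations of the weight functions of \cite{RTV2}.

\begin{thm}\label{flags}
Let $\sigma\in W$ act by $\sigma t_i=\varepsilon_it_{j_i}$ with $\varepsilon_i=\pm1$. Put $v=\sigma\varpi$ and $M=\{j_i:\varepsilon_i=-1\}$. Then
\[
S_{v,\omega}=\Pi_v\,\cW_\omega\bigl(w_{j_1}^{\varepsilon_1},\dots,w_{j_N}^{\varepsilon_N},\bw_M\,\big|\,\bw\bigr).
\]
For $q_0=q$ this is the restriction $\Stab(\omega)|_v$.
\end{thm}

\begin{proof}
By Theorem~\ref{branch}, $\cW_\omega=\hS_{v^\sharp,\omega^+}$. The specialization restricts this function to a subtorus, on which no $\Pi$ vanishes identically. By (E3) we may apply to $v^\sharp$ any reflection $s_\alpha$ with $e^\alpha=1$ on this subtorus.

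If $\varepsilon_i=1$, use $e^\alpha=z_i/w_{j_i}$. This places $\varpi_i$ at position $j_i$ and $L$ at the position of $z_i$. If $\varepsilon_i=-1$, let $u_a$ be the variable specialized to $w_{j_i}$. Use first $e^\alpha=z_iu_a$ and then $e^\alpha=u_a/w_{j_i}$. This places $-\varpi_i$ at position $j_i$, and $L$ at the positions of $z_i$ and $u_a$.

Doing this for all $i$ turns $v^\sharp$ into $v^+$, and $\hS_{v^+,\omega^+}=\hS_{v,\omega}$ by Lemma~\ref{stab}. The last assertion was proved in Subsection~4.1.
\end{proof}

\section{Discussion}

The functions of \cite{M} and the stable envelopes belong to one family, at the values $q_0=0$ and $q_0=q$ of the boundary parameter. Up to a change of normalization, they differ only through the boundary factors $\cZ_m$ with $m\ge2$. We took the elliptic parameters real for convenience, and the identities extend to complex values by analytic continuation.

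Two questions are not settled here. First, we have neither a Pfaffian formula nor a lattice model for the elliptic boundary factor. A dynamical model with a non-diagonal boundary is the natural candidate for the latter. Second, the formula for general isotropic flags is less economical than \eqref{W}. Its coefficients are sums over chains, and single terms can be singular at a specialization where the sum is regular. It would be useful to replace it by a nested symmetrization as short as the one in type $A$.

\section*{Appendix A: Stable envelopes of $T^*(G/P)$}

Let $G$ be an adjoint group with maximal torus $H$. Label the fixed points of $Y=G/P$ by an orbit $\cO$, so that the cotangent weights at $v$ are the $e^\alpha$ with $\alpha\in\Phi$ and $\langle v,\alpha^\vee\rangle>0$. Let $\mathbb C^\times$ scale the fibres of $T^*Y$ with character $q$. We use the polarization $TY$, and the chamber whose attracting sets are the conormal bundles of the opposite Schubert cells $B^-v$. The repelling weights at $v$ are then $e^\alpha$ for $\alpha\in\Inv(v)$ and $qe^\alpha$ for $\alpha\in T(v)$. In both theories below, $\Stab(\omega)$ is supported on a union of these conormal bundles.

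\medskip\noindent\emph{$K$-theory} \cite[Section 9]{O1}.
Let the slope be a generic fractional line bundle with weight $-\nu_v$ at $v$. We rescale the stable envelope by $\pm q^{|T(\omega)|/2}$. Its normalization and degree axioms then read
\[
\Stab(\omega)|_\omega=\Delta_\omega,\qquad
\cN(\Stab(\omega)|_v)\subset\cN(\Delta_v)+\nu_\omega-\nu_v .
\]
It is locally constant in the slope. Its restrictions satisfy (E3), as those of any equivariant class do, since $v$ and $s_\alpha v$ are joined by a curve fixed by $\ker e^\alpha$. By \cite{KW1}, the class exists and equals the twisted motivic Chern class of $B^-\omega$ at $y=-q$. For a small anti-ample slope it is the ordinary motivic Chern class; see also \cite{AMSS}.

\medskip\noindent\emph{Elliptic cohomology} \cite[Section 3]{AO}.
Existence in this generality is proved in \cite{O2}. For a representation $U$, let $\Theta(U)$ be the product of $x^{-1/2}\theta(x)$ over the weights $x$ of $U$. The stable envelope is a section of the Thom sheaf $\Theta(TY)$, twisted by the universal line bundle and by a line bundle from the base. In terms of restrictions (cf.\ \cite{RSVZ}), it is a collection of theta functions $\mathsf s_v$ with the following properties.
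\begin{itemize}
\item The functions $\mathsf s_v$ and $\mathsf s_{s_\alpha v}$ are glued along $e^\alpha=1$.
\item The ratio $\mathsf s_v/\Theta(T_vY)$ has growth $\mu-\lambda_v$. Here $\mu$ does not depend on $v$, and the $W$-equivariant map $v\mapsto\lambda_v$ is the K\"ahler parameter.
\item Up to sign, $\mathsf s_\omega$ is $\Theta$ of the repelling space at $\omega$.
\end{itemize}
We remove the square roots and shift the K\"ahler parameter by setting
\[
\Stab(\omega)|_v=\pm q^{|T(\omega)|/2}\,\frac{\mathsf s_v}{\Theta(T_vY)}\prod_{\langle v,\alpha^\vee\rangle>0}\theta(e^\alpha),
\qquad
\nu_v=\lambda_v-h\sum_{\langle v,\alpha^\vee\rangle>0}\alpha ,
\]
where $\alpha$ runs over $\Phi$. This multiplies $\mathsf s_v$ by a constant times $(\det T_v^*Y)^{1/2}$, so the gluing condition becomes (E3). With the appropriate sign, $\Stab(\omega)|_\omega=\Delta_\omega$. Finally, $\Stab(\omega)|_v/\Pi_v$ has growth $\mu-\nu_v$. The case $v=\omega$ shows that $\mu=\Lambda_\omega$, which gives (E4).

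\end{document}
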